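\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\allowdisplaybreaks

\begin{document}
\title[Singular Liouville systems]{Sharp a priori estimates for singular Liouville systems at critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Liouville systems with negative singular sources, Gu and Zhang gave a one-sided a priori estimate at the critical hypersurfaces under a curvature condition, a nondegeneracy assumption and a non-tangential approach of the parameter. We remove the last two assumptions and find the optimal constant in the curvature condition. We then give a necessary and sufficient condition for the estimate to hold uniformly for nearby coefficients. Positivity of the curvature term is in general not enough. The estimate extends to positive non-integer sources whenever the bubbles at these sources are radial, and this gives an unconditional result near the point of the hypersurface where all components decay at the same rate.
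\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemann surface of area one with Gauss curvature $K$, and let $I=\{1,\dots,n\}$, $n\ge2$. This article concerns the Liouville system
\begin{equation}\label{sys0}
\Delta_g v_i+\sum_{j\in I} a_{ij}\rho_j\Big(\frac{H_je^{v_j}}{\int_M H_je^{v_j}}-1\Big)=4\pi\sum_l\gamma_l(\delta_{q_l}-1),\quad i\in I.
\end{equation}
The $H_i$ are positive smooth functions, $\rho_i>0$, and the $q_l$ are finitely many distinct points, possibly none, with strengths $\gamma_l>-1$, $\gamma_l\ne0$. We put $\mu(q_l)=1+\gamma_l$. All other points are called regular and have strength $0$ and $\mu=1$.

Such systems describe point vortices of several species, self-dual Chern--Simons condensates and chemotaxis; see \cite{CSW,LZ2} and their references. Existence is usually derived from an a priori estimate, and the obstacle to that estimate is bubbling.

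Let $G$ be the Green's function of $-\Delta_g$ with mean zero and set $\h_i=H_i\exp(-4\pi\sum_l\gamma_lG(\cdot,q_l))$. Then \eqref{sys0} is equivalent to
\begin{equation}\label{sys}
\Delta_g u_i+\sum_j a_{ij}\rho_j\Big(\frac{\h_je^{u_j}}{\int_M \h_je^{u_j}}-1\Big)=0,\qquad \int_Mu_i=0 .
\end{equation}
The usual hypotheses on $A=(a_{ij})$ and $A^{-1}=(a^{ij})$ are
\begin{align*}
(H1)&\quad A\text{ is symmetric, nonnegative, irreducible and invertible},\\
(H2)&\quad a^{ii}\le0,\quad a^{ij}\ge0\ (i\ne j),\quad \textstyle\sum_ja^{ij}\ge0 .
\end{align*}
Throughout we assume only the following consequence of them (Lemma \ref{alg}):
\[
(H)\quad A\text{ is symmetric and nonnegative, and }x^TAx<0\text{ if }x\ne0,\ \textstyle\sum_i x_i=0 .
\]
Let $n_1<n_2<\cdots$ be the values of $\sum_{p\in S}\mu(p)$ for finite nonempty $S\subset M$, and
\[
\Lambda(\sigma)=4\sum_i\sigma_i-\sigma^TA\sigma,\qquad
\Lambda_L(\rho)=\Lambda\Big(\frac{\rho}{2\pi n_L}\Big),\qquad
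\Gamma_L=\{\rho:\Lambda_L(\rho)=0\}.
\]
Under $(H1)$ and $(H2)$, solutions are bounded when $\rho$ is off the critical hypersurfaces $\Gamma_L$, and their degree is known \cite{LZ2,GZ1}. Our question is whether, for $\rho\in\Gamma_L$, the following estimate holds.
\begin{itemize}
\item[(E)] There are $\delta,C>0$ such that $\|u\|_{L^\infty}\le C$ for every solution of \eqref{sys} whose data $(\rho',H')$ satisfy $|\rho'-\rho|+\|H'-H\|_{C^2}<\delta$ and $\Lambda_L(\rho')\ge0$.
\end{itemize}
The coefficients are allowed to vary, as they are in \cite{GZ}. Note that (E) includes $\Gamma_L$ itself, and gives a solution at $\rho$ whenever the degree between $\Gamma_{L-1}$ and $\Gamma_L$ is nonzero.

Fix $\rho\in\Gamma_L$ and set
\begin{gather*}
\m_i=\frac{(A\rho)_i}{2\pi n_L},\qquad \m=\min_i\m_i,\qquad I_1=\{i:\m_i=\m\},\\
\kappa_i=\Delta_g\log H_i-2K+2\pi n_L\m_i-4\pi\sum_l\gamma_l .
\end{gather*}
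We have $2<\m\le4$, and $\m=4$ only at the point $Q$ where all $\m_i$ equal $4$.

A \emph{configuration} is a finite set $S=\{p_t\}$ with $\sum_t\mu_t=n_L$, where $\mu_t=\mu(p_t)$. We associate with it
\[
\beta_t=\frac{\mu_t(\m-2)}2,\qquad \beta_S=\max_t\beta_t,\qquad
F_i=\h_i\exp\Big(2\pi\m_i\sum_t\mu_tG(\cdot,p_t)\Big).
\]
In an isothermal chart centered at $p_t$, with $g=e^{\varphi}|dx|^2$, we can write
\begin{equation}\label{R}
F_i\,dV_g=|x|^{-2-\mu_t(\m_i-2)}e^{R_{it}(x)}dx,\qquad \Delta R_{it}=e^\varphi\kappa_i,
\end{equation}
with $R_{it}$ smooth. We call $S$ \emph{critical} if $\sum_i\rho_i\nabla R_{it}(0)=0$ at each regular $p_t$, and \emph{balanced} if there are numbers $a_i,b_t$ with
\begin{equation}\label{bal}
R_{it}(0)=2\log\mu_t+a_i+(\m_i-2)b_t\quad\text{for all }i,t.
\end{equation}
Both conditions appear in \cite{GZ}. For $0<\beta<1$ let $\tau(\beta)$ be the positive root of
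\[
\sum_{j\ge1}\frac{\tau^j}{j!\,(j-\beta)}=\frac1\beta .
\]
The curvature condition on $S$ takes one of two forms.
\begin{itemize}
\item[(C1)] $\beta_S<1$, and there are disjoint isothermal discs $D_t=\{|x|\le r_t\}$ centered at $p_t$, with no source in $D_t\setminus\{p_t\}$, such that
\[
e^\varphi\kappa_i\ge c_t^*:=4\tau(\beta_t)/r_t^2\quad\text{in }D_t,\quad\text{for all }t\text{ and all }i\in I_1 .
\]
\item[(C2)] $\beta_S\ge1$, and $\kappa_i(p_t)>0$ for all $i\in I$ and all $t$ with $\beta_t=\beta_S$.
\end{itemize}

\begin{thm}\label{main}
Let $-1<\gamma_l<0$ for all $l$ and let $\rho\in\Gamma_L$.
\begin{enumerate}
\item If $S$ satisfies (C1) or (C2), then no sequence of solutions with $\rho^k\to\rho$, $H^k\to H$ in $C^2$ and $\Lambda_L(\rho^k)\ge0$ blows up at $S$. If every balanced critical configuration satisfies (C1) or (C2), then (E) holds.
\item The constants are optimal for every $\rho$, $S$ and choice of discs. If one of the $c_t^*$ is lowered, or if equality is allowed in (C2), then some $H$ satisfies the weakened condition and admits such a sequence.
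\end{enumerate}
\end{thm}

Behind Theorem \ref{main} is an exact criterion. Let $M_r$ be $M$ without the discs $\{|x|<r\}$ around the $p_t$. For $i\in I_1$ define
\[
\cA_i(S)=\begin{cases}
\displaystyle\lim_{r\to0}\Big(\int_{M_r}F_i\,dV_g-\sum_t\frac{\pi}{\beta_t}e^{R_{it}(0)}r^{-2\beta_t}\Big),&\beta_S<1,\\[2mm]
\displaystyle\sum_{t:\,\beta_t=1}\Delta e^{R_{it}}(0),&\beta_S=1.
\end{cases}
\]
The choice of charts is immaterial, and all proofs below work in any fixed charts.

\begin{thm}\label{iff}
Let $-1<\gamma_l<0$ for all $l$ and let $\rho\in\Gamma_L$. Then (E) holds if and only if $\cA_i(S)>0$ for every $i\in I_1$ and every balanced critical configuration $S$.
\end{thm}

By analogy with the scalar equation \cite{DJLW,CL} one might expect that $\kappa_i>0$ is sufficient. This is false.

\begin{cor}\label{sphere}
Let $M$ be the round sphere without sources and $\rho\in\Gamma_2$. If $H_i\equiv1$, then all $\kappa_i$ are positive, and (E) holds if and only if $\m>3$. For every $\rho\ne Q$ there is an $H$ with all $\kappa_i>0$ on $M$ for which (E) fails.
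\end{cor}

For positive sources we need the following property of \emph{bubbles}, that is, of positive integrable solutions $\cU$ of
\begin{equation}\label{ent}
\Delta\log\cU_i+(A\cU)_i=4\pi\gamma\delta_0\quad\text{in }\R^2,\qquad \log\cU_i-2\gamma\log|y|\ \text{ continuous}.
\end{equation}
\begin{itemize}
\item[(R)] If $\gamma=\gamma_l>0$, every bubble with $\int\cU=(1+\gamma)\rho/n_L$ is radial.
\end{itemize}

\begin{thm}\label{pos}
Suppose that no $\gamma_l$ is an integer. Then part (1) of Theorem \ref{main} holds whenever (R) does, and (R) holds if $\rho=Q$. In particular, suppose that at $\rho=Q\in\Gamma_L$ all $\kappa_i$ are positive on $M$, and that no configuration consists of negative sources only. Then (E) holds for all $\rho\in\Gamma_L$ near $Q$.
\end{thm}

By \cite[Theorem 1.1]{CLZ2}, (R) also holds if the positive $\gamma_l$ are small in terms of $A$ and $\rho/n_L$. We do not prove (R) in general, and we do not treat integer strengths.

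Theorem \ref{main} sharpens the main theorem of Gu and Zhang \cite[Theorem 1.1]{GZ}. That theorem assumes $(H1)$, $(H2)$, nondegeneracy of the critical configurations, and that the numbers $\rho_i^k-\rho_i$ have one sign and comparable size. Its proof gives the constant $(1-\beta)/\beta$ in place of $\tau(\beta)$. Ours is always smaller, and grows only like $\log(1/\beta)$ as $\beta\to0$. In \cite{GZ} the inequality is written only at the regular blowup points, with $2\pi n_L$ in place of $2\pi n_L\m_i$. The proof there integrates over a disc around every blowup point and excludes the side $\Lambda_L\ge0$, and our formulation follows that proof. Remark \ref{point} shows that a condition at the points alone is not enough.

Without sources, the leading term of $\Lambda_L(\rho^k)$ was found by Lin and Zhang \cite{LZ3} for one bubble and by Huang and Zhang \cite{HZ} for several. Its scalar ancestors are in \cite{CCL,CL}. Cheng, Li and Zhang \cite{CLZ1} constructed bubbling solutions on flat tori. The closest recent work is that of Ahmedou, Fey, Hu and Zhang \cite{AFHZ}, also without sources. Under a Morse assumption, for $\rho^k\equiv\rho$ or a non-tangential approach with $\Lambda_L>0$, they show that the configuration is balanced and compute the leading term. They deduce compactness at $\rho$ when its coefficient is nonzero. The use of the variance of the local masses, as in \eqref{sum} below, also appears there.

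Our argument does not approximate solutions by entire ones to high order, and uses none of the estimates of \cite{GZ}. We only estimate the odd part of the solution at each blowup point. By $(H)$, any mismatch between the local masses decreases $\Lambda_L(\rho^k)$, so the sign of $\Lambda_L$ replaces the non-tangential assumption. A tangential approach can make any one component in $I_1$ dominant, which is why Theorem \ref{iff} has one inequality for each $i\in I_1$.

Section 2 states the results on interacting bubbles and deduces the theorems above. Section 3 describes one blowup point and Section 4 compares different ones. The leading terms are computed in Section 5, and bubbling solutions are constructed in Section 6. Section 7 contains the local estimates used in Sections 4--6.

\section{Results on interacting bubbles}

From now on $\rho\in\Gamma_L$, no $\gamma_l$ is an integer, and (R) is assumed. For negative sources (R) is an empty condition. A \emph{blowup sequence} is a sequence of solutions $u^k$ of \eqref{sys} with data $\rho^k\to\rho$, $H^k\to H$ in $C^2$, such that $\|u^k\|_{L^\infty}\to\infty$. We pass to subsequences without comment. Put
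\[
\theta_i^k=\frac{\rho_i^k}{\int_M\h_i^ke^{u_i^k}},\qquad \theta^k=\sum_i\theta_i^k,\qquad f_i^k=\theta_i^k\h_i^ke^{u_i^k}.
\]

\begin{thm}\label{loc}
For a blowup sequence, $f^k\rightharpoonup n_L^{-1}\rho\sum_t\mu_t\delta_{p_t}$, where $S=\{p_t\}$ is a critical configuration. If $\Lambda_L(\rho^k)\ge0$, then $S$ is balanced.
\end{thm}

We say that the sequence blows up at $S$. Let $2\pi\mu_t\sigma_t^k$ be the integral of $f^k$ over a fixed small disc around $p_t$, and $d_k=\max_{s,t}|\sigma_s^k-\sigma_t^k|$.

\begin{thm}\label{lead}
If $\beta_S<1$, then $\theta_i^k=o(\theta^k)$ for $i\notin I_1$, and
\[
\pi n_L\Lambda_L(\rho^k)=-c_kd_k^2-(\m-2)\sum_{i\in I_1}\theta_i^k\cA_i(S)+o(\theta^k),
\]
where $c_k$ stays between two positive constants.
\end{thm}

\begin{thm}\label{sign}
Suppose $\Lambda_L(\rho^k)\ge0$. If $\beta_S\le1$, then $\cA_i(S)\le0$ for some $i\in I_1$. If $\beta_S>1$, then $\kappa_i(p_t)\le0$ for some $i\in I$ and some $t$ with $\beta_t=\beta_S$.
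\end{thm}

The last result is a converse.

\begin{thm}\label{con}
Let $-1<\gamma_l<0$ for all $l$. Suppose $S$ is balanced and critical, and $\cA_i(S)\le0$ for some $i\in I_1$. Then there is a sequence blowing up at $S$ with $\Lambda_L(\rho^k)>0$ and $H^k\to H$ in $C^\infty$.
\end{thm}

\subsection{Proofs of the main results}
For negative sources $\beta_S\le1$, so Theorem \ref{iff} follows at once from Theorems \ref{loc}, \ref{sign} and \ref{con}.

\pf{Theorem \ref{main}}
Assume (C1) and let $i\in I_1$. By \eqref{R}, the mean of $R_{it}$ on $\{|x|=s\}$ is at least $R_{it}(0)+c_t^*s^2/4$. By Jensen's inequality, the contribution of $D_t$ to $\cA_i(S)$ is at least $e^{R_{it}(0)}$ times
\begin{equation}\label{kummer}
2\pi\int_0^{r_t}\frac{e^{c_t^*s^2/4}-1}{s^{1+2\beta_t}}\,ds-\frac{\pi}{\beta_t}r_t^{-2\beta_t}
=\pi r_t^{-2\beta_t}\Big(\sum_{j\ge1}\frac{\tau(\beta_t)^j}{j!(j-\beta_t)}-\frac1{\beta_t}\Big)=0 .
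\end{equation}
The rest of $M$ contributes a positive amount, so $\cA_i(S)>0$. If (C2) holds and $\beta_S=1$, then $\cA_i(S)>0$ because $\Delta e^{R_{it}}\ge e^{R_{it}}\Delta R_{it}$. Part (1) now follows from Theorems \ref{loc} and \ref{sign}, which also cover the case $\beta_S>1$.

For part (2), note that $F_i$ can be prescribed freely, apart from its singularities, by the choice of $H_i$. Let $c_t\le c_t^*$ with one strict inequality, and take $R_{it}=2\log\mu_t+c_t|x|^2/4$ in $D_t$. Then $S$ is balanced and critical. By the computation \eqref{kummer}, the discs contribute a negative amount to $\cA_i(S)$. Extend $F_i$ so that its integral outside the discs is small. Then $\cA_i(S)<0$ and Theorem \ref{con} applies. If $\beta_S=1$, take $R_{it}=2\log\mu_t$ near $p_t$, so that $\kappa_i(p_t)=0$ and $\cA_i(S)=0$. $\Box$

\begin{rem}\label{point}
Let $\beta_S<1$. In the last construction take $R_{it}=2\log\mu_t+c|x|^2\zeta(x/\eta)$, with a cutoff $\zeta$. For any $c$ we get $\cA_i(S)<0$ once $\eta$ is small. So no lower bound on the values $\kappa_i(p_t)$ alone is sufficient. A valid pointwise condition is $e^\varphi\kappa_i(p_t)\ge c_t^*+r_t\sup_{D_t}|\nabla(e^\varphi\kappa_i)|$, since it implies the inequality in (C1).
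\end{rem}

\pf{Corollary \ref{sphere}}
For $H_i\equiv1$ we have $\kappa_i=4\pi(\m_i-2)>0$, so (C2) settles the case $\rho=Q$. Let $\beta=(\m-2)/2<1$. A pair is critical exactly when $\nabla_1G(p_1,p_2)=0$, that is, when it is antipodal. It is then balanced by symmetry. In a stereographic coordinate consider, for $j=1,2$,
\[
F_i\,dV_g=|x|^{-\m_i}(1+|x|^{2j})^{(\m_i-2)/j}dx .
\]
Up to a constant factor, $j=1$ is the case $H_i\equiv1$. With $b=\beta/j$, the substitution $w=|x|^{2j}$ turns $\cA_i$ into the finite part of a beta integral:
\[
\cA_i=\frac\pi j\,{\rm f.p.}\int_0^\infty w^{-1-b}(1+w)^{2b}dw=\frac\pi j\,\frac{\Gamma(-b)^2}{\Gamma(-2b)} .
\]
This has the sign of $b-\frac12$. For $j=1$, Theorem \ref{iff} gives the first claim. For $j=2$ we have $\cA_i<0$ and $\kappa_i\ge0$. A weighted geometric mean of the two choices, with a small weight on $j=1$, has $\cA_i<0$ and $\kappa_i>0$. $\Box$

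\pf{Theorem \ref{pos}}
The proof of Theorem \ref{main}(1) used only Theorems \ref{loc} and \ref{sign}, so it applies. Let $\rho=Q$ and let $\cU$ be a bubble as in (R). Write $\log(\cU_i/\rho_i)=w+\xi_i$ with $\sum_i\rho_i\xi_i=0$. By Theorem A(1) below, $\xi$ is bounded. Since $A^{-1}(1,\dots,1)^T$ is a positive multiple of $\rho$, $(H)$ says that $-A^{-1}$ is positive definite on $\rho^\perp$. Moreover
\[
-\xi^TA^{-1}\Delta\xi=\sum_i\cU_i\xi_i=e^w\sum_i\rho_i\xi_i(e^{\xi_i}-1)\ge0 .
\]
Hence $-\xi^TA^{-1}\xi$ is bounded and subharmonic, so it is constant, and $\nabla\xi=0$. Thus \eqref{ent} reduces to the scalar Liouville equation, whose finite mass solutions are radial for non-integer $\gamma$ \cite{PT}.

Under the assumptions of the last statement, every configuration satisfies (C2) at $Q$. So (E) holds at $Q$, and by its definition (E) is an open condition on $\rho\in\Gamma_L$. $\Box$

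\section{The profile near one blowup point}

Let $\one=(1,\dots,1)^T$ and
\[
\langle x,y\rangle=x^TA^{-1}y,\qquad \nu(\sigma)=A\sigma-2\cdot\one,\qquad \Pi=\{\sigma\ge0:\sigma\ne0,\ \Lambda(\sigma)=0\}.
\]
Inequalities between vectors and products of vectors are taken componentwise.

\begin{lem}\label{alg}
$(H1)$ and $(H2)$ imply $(H)$. Under $(H)$, $(H1)$ holds, $\langle\cdot,\cdot\rangle$ has signature $(1,n-1)$, and $B:=\langle\one,\one\rangle>0$. For $\sigma,\sigma'\in\Pi$:
\begin{enumerate}
\item $\nu(\sigma)>0$, and $\langle\nu(\sigma),\nu(\sigma')\rangle\ge4B$, with equality if and only if $\sigma=\sigma'$;
\item $\sigma'\le\sigma$ implies $\sigma'=\sigma$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{alg}}
Assume $(H1)$ and $(H2)$. Suppose $(a^{ij})_{i,j<n}$ has a positive largest eigenvalue $\lambda$. By Perron--Frobenius it has an eigenvector $x\ge0$, which we extend by $x_n=0$. Then $A^{-1}x\ge\lambda x$, so $x\ge\lambda Ax$. This forces $a_{ij}=0$ whenever $x_i=0<x_j$, contradicting irreducibility. So $A^{-1}$ has at most one positive eigenvalue. Since $B>0$ by $(H2)$, the form is negative definite on the orthogonal complement of $\one$, which is $(H)$.

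Under $(H)$, $A$ has $n-1$ negative eigenvalues and nonnegative trace, and $2a_{ij}>a_{ii}+a_{jj}$ for $i\ne j$. This gives $(H1)$, the signature, and $B>0$.

Let $\mathcal C$ be the half of the cone $\{\langle x,x\rangle>0\}$ that contains $\one$, and let $\nu=\nu(\sigma)$. Then $\langle\nu,\nu\rangle=4B$ and
\[
\langle A\sigma,A\sigma\rangle=2\langle\nu,A\sigma\rangle=4\langle\one,A\sigma\rangle=4\sum_i\sigma_i>0,
\]
so $\nu\in\mathcal C$. Each $Ae_i$ is a nonzero vector in $\overline{\mathcal C}$, because $a_{ii}\ge0$ and $\langle Ae_i,\one\rangle=1$. Hence $\nu_i=\langle\nu,Ae_i\rangle>0$. The rest of (1) is the reverse Cauchy--Schwarz inequality. Finally, (2) follows from $0=\Lambda(\sigma')-\Lambda(\sigma)=(\sigma-\sigma')\cdot(\nu(\sigma)+\nu(\sigma'))$. $\Box$

\medskip
We use the following facts about \eqref{ent}. They are due to Chipot, Shafrir and Wolansky \cite{CSW} and to Lin and Zhang \cite{LZ1}, \cite[Theorems 1.1, 1.2, Lemma 2.1]{LZ4}.

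\begin{thmA}
Assume $(H1)$, and let $\mu=1+\gamma>0$.
\begin{enumerate}
\item A bubble of mass $2\pi\mu\sigma$ satisfies $\log\cU_i=-(2+\mu\nu_i(\sigma))\log|y|+C_i+o(1)$ at infinity, for some constants $C_i$.
\item If $\gamma<0$, every bubble is radial. If $\gamma=0$, it is radial about some point.
\item A radial bubble of mass $2\pi\mu\sigma$, $\sigma>0$, exists if $\Lambda(\sigma)=0$ and $\Lambda(\sigma_J)>0$ for all nonempty $J\subsetneq I$, where $\sigma_J$ is $\sigma$ with the entries outside $J$ replaced by $0$. It is unique up to dilation.
\end{enumerate}
\end{thmA}

Every positive $\sigma\in\Pi$ satisfies the condition in (3). Otherwise $a\sigma_J\in\Pi$ for some $0<a\le1$, contradicting Lemma \ref{alg}(2). Fix a radial bubble $e^U$ with $\gamma=0$ and mass $\rho/n_L$, and write $e^{U_i}\sim e^{D_i}|y|^{-\m_i}$ at infinity. Up to dilation, the radial bubble of mass $\mu\rho/n_L$ is
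\begin{equation}\label{model}
\cU_i(y)=\mu^2|y|^{2\gamma}e^{U_i(|y|^\mu)},\qquad C_i=2\log\mu+D_i .
\end{equation}

In a chart we write $f_i$ for the density of $f_i\,dV_g$ with respect to $dx$, and we put $\cN[D](x)=-\frac1{2\pi}\int\log|x-y|\,D(y)\,dy$. Let $B_r$ be a disc whose center has strength $\gamma$ and which contains no other source. Define $\omega^r$ by
\begin{equation}\label{rep}
\log f_i=2\gamma\log|x|+\cN[1_{B_r}(Af)_i]+\omega_i^r\quad\text{in }B_r .
\end{equation}
Integrate ${\rm div}(xf_i)$, sum over $i$, and symmetrize the double integral. With $2\pi\mu\sigma=\int_{B_r}f$, this gives the Pohozaev identity
\begin{equation}\label{poh}
\pi\mu^2\Lambda(\sigma)=\sum_i\Big(r\int_{\partial B_r}f_i-\int_{B_r}(x\cdot\nabla\omega^r_i)f_i\Big).
\end{equation}

We call a sequence of densities \emph{admissible} if its mass is bounded and, on each such disc, $\nabla\omega^r$ is bounded on compact subsets uniformly in $k$. By Green's formula, $f^k$ is admissible. A \emph{zoom} is a sequence
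\[
\tilde f^k(y)=r_k^2f^k(x_k+r_ky),\qquad r_k\to0,
\]
of one of two kinds. Either $x_k=0$, and the zoom has strength $\gamma$. Or else $\gamma=0$ or $|x_k|/r_k\to\infty$, and the zoom has strength $0$. A zoom is admissible on $\R^2$, with
\begin{equation}\label{far}
|\nabla\omega^R|\le C/R+o(1)\quad\text{in }B_{R/2},\quad\text{for every }R.
\end{equation}

\begin{lem}\label{conc}
Let an admissible sequence on $M$, or a zoom, converge weakly as measures.
\begin{enumerate}
\item Near a point that is not an atom, $|x|^{-2\gamma}f_i^k$ is bounded and its logarithm is equicontinuous.
\item The mass of an atom lies in $2\pi\mu\Pi$, where $\mu-1$ is the strength at that point. So does the total mass of a nonzero limit of a zoom of strength $\mu-1$.
\item If the limit has an atom, it is a finite sum of atoms.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{conc}}
(1) The potential in \eqref{rep} is bounded below, so the mass bound gives a local upper bound for $\omega^r$. For any $q$, the exponential of the potential is bounded in $L^q$ if $r$ is small, by the Brezis--Merle inequality \cite{BM}. So $f^k$ is locally bounded in $L^{q'}$ for some $q'>1$, and the potential is locally bounded in $C^\alpha$.

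(2) Suppose first that a zoom tends to zero on $\R^2\setminus\{0\}$. The convergence is locally uniform by (1), so $\nabla\omega^1\to0$ uniformly in $B_1$ by \eqref{far}. By \eqref{poh}, the limit mass of $B_1$ is zero or lies in $2\pi\mu\Pi$. An atom is the limit mass of such a zoom, with $r_k\to0$ slowly enough. So is the total mass of the limit of a given zoom, if its radii are multiplied by $R_k\to\infty$ slowly enough.

(3) Since $\Pi$ is bounded away from $0$, there are finitely many atoms. Consider an atom of mass $2\pi\mu\sigma$ at $0$. If $\omega_i^r(0)$ were bounded below, Fatou's lemma would make $|x|^{-2-\mu\nu_i(\sigma)}$ integrable near $0$. This contradicts $\nu_i(\sigma)>0$. So $f^k\to0$ in a punctured neighborhood of $0$, and by (1) everywhere off the atoms. $\Box$

\medskip
We call an atom \emph{simple} if some zoom of the same strength, with centers tending to it, has a limit of the same mass and without atoms. Denote the radii of this zoom by $\ep=\ep_k$, and translate the chart so that its centers are $0$. Fix $r_0<1$ such that $\overline B_{2r_0}$ contains no other atom or source. Put $\omega=\omega^{r_0}$, whose gradient is then bounded on all of $B_{r_0}$. Let $2\pi\mu\sigma^k=\int_{B_{r_0}}f^k$, $\sigma=\lim\sigma^k$ and $\nu^k=\nu(\sigma^k)$.

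\begin{lem}\label{simple}
Atoms at regular points are simple. At any simple atom there is $\delta>0$ such that
\begin{equation}\label{two}
\tilde f_i^k(y)\asymp e^{c_i^k}|y|^{2\gamma}(1+|y|)^{-\mu(2+\nu_i^k)},\qquad |y|\le r_0/\ep,
\end{equation}
and, for $\ep\le|x|\le r_0$,
\begin{equation}\label{tail}
\log f_i^k(x)=C_i^k+\mu\nu_i^k\log\ep-(2+\mu\nu_i^k)\log|x|+\omega_i(x)-\omega_i(0)+O\big((\ep/|x|)^\delta\big).
\end{equation}
The numbers $c_i^k$ are bounded above, and they are bounded if $\sigma_i>0$. If $\sigma>0$, the limit of the zoom is a bubble, and $C_i^k$ tends to its constant $C_i$.
\end{lem}

\pf{Lemma \ref{simple}}
At a regular point, fix $\eta>0$ smaller than the mass of any possible atom. Choose $\ep$ so that the largest mass of $\sum_if_i^k$ in a disc of radius $\ep$ near the point equals $\eta$, and zoom at such a disc. The limit is nonzero and has no atom. Its mass is $2\pi\sigma'$ with $\sigma'\in\Pi$ and $\sigma'\le\sigma$, so $\sigma'=\sigma$.

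At a simple atom no mass remains at scales larger than $\ep$. Lemma \ref{conc}(1), applied at the scale $|x|$, gives $|x|^2f^k\le C$ for $\ep\le|x|\le r_0$. Let $v_i=\log(|y|^{-2\gamma}\tilde f_i^k)$ and $c_i^k=v_i(0)$. Then
\begin{equation}\label{pot}
v_i(y)=c_i^k+\frac1{2\pi}\int_{|z|<r_0/\ep}\log\frac{|z|}{|y-z|}\,(A\tilde f^k)_i(z)\,dz+\omega_i(\ep y)-\omega_i(0).
\end{equation}
Fix a large $R$ and let $|y|\ge2R$. The kernel is at most $\log(1+|y|/|y-z|)$, so the region $|z|>R$ contributes at most $C$. The region $|z|<R$ contributes at most $-(\mu(2+\nu_i^k)-o_R(1))\log|y|+C_R$. Since $\nu(\sigma)>0$, we get
\begin{equation}\label{decay}
\tilde f^k\le C|y|^{2\gamma}(1+|y|)^{-2\mu-\delta}
\end{equation}
for some $\delta\in(0,1)$. With this decay, replacing $|y-z|$ by $|y|$ in \eqref{pot} causes an error $O(|y|^{-\delta})$ for $|y|\ge1$. This gives \eqref{two} and \eqref{tail}, with $C_i^k=c_i^k+\frac1{2\pi}\int\log|z|\,(A\tilde f^k)_i$. The remaining claims follow from Lemma \ref{conc}(1) and dominated convergence in \eqref{pot}. $\Box$

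\section{Comparing different blowup points}

\begin{lem}\label{equal}
Let an admissible sequence on $M$, or a zoom, converge to a sum of simple atoms $2\pi\mu_t\sigma_t\delta_{p_t}$ with radii $\ep_t$. Put $\lambda_t=\mu_t\log(1/\ep_t)$. Then $\sigma_t$ does not depend on $t$, and $\lambda_t/\lambda_s\to1$.
\end{lem}

\pf{Lemma \ref{equal}}
Off the atoms, $\log f_i^k$ has locally bounded oscillation. So by \eqref{two}, $\nu_{it}^k\lambda_t-c_{it}^k$ is independent of $t$ up to $O(1)$. Let $\alpha_t=\lim\lambda_t/\max_s\lambda_s$ and $\nu_t=\nu(\sigma_t)$. If $\sigma_{it}>0$, it follows that $\alpha_t\nu_{it}\ge\alpha_s\nu_{is}$. Hence, by Lemma \ref{alg}(1),
\[
\alpha_t\,\sigma_t\cdot\nu_t\ \ge\ \alpha_s\,\sigma_t\cdot\nu_s
=\alpha_s\big(\sigma_s\cdot\nu_s+\langle\nu_t,\nu_s\rangle-4B\big)\ \ge\ \alpha_s\,\sigma_s\cdot\nu_s .
\]
This holds for all $s$ and $t$, so equality holds throughout. Therefore all $\alpha_t$ are positive, $\sigma_t=\sigma_s$, and $\alpha_t=\alpha_s$. $\Box$

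\begin{lem}\label{source}
An atom at a source of non-integer strength is simple.
\end{lem}

\pf{Lemma \ref{source}}
Let the atom have mass $2\pi\mu\sigma$. Zoom at the source with radii $\ep$ such that $B_\ep$ carries half of the mass of $\sum_if_i^k$ near the source. By Lemmas \ref{conc}(2) and \ref{alg}(2), the limit has total mass $2\pi\mu\sigma$. An atom at the origin would carry all of this mass for the same reason, which the choice of $\ep$ excludes.

So if the limit has atoms, it consists of $N$ atoms at regular points. By Lemma \ref{equal} they have a common mass $2\pi\sigma'$ with $\sigma'\in\Pi$. Then $\mu\sigma=N\sigma'$, which forces $\mu=N$, a contradiction. $\Box$

\medskip
Now consider a blowup sequence. The limit of $f^k$ has atoms, since otherwise $u^k$ is bounded by Lemma \ref{conc}(1). By the lemmas above, the limit is $2\pi\sigma\sum_t\mu_t\delta_{p_t}$ with $\sigma\in\Pi$. Since $\rho/(2\pi n_L)\in\Pi$, we get $\sum_t\mu_t=n_L$ and $\sigma=\rho/(2\pi n_L)>0$.

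By Theorem A and (R), we can choose the zooms to converge to \eqref{model}. At a regular point the convergence is in $C^1_{loc}$ and $U_1$ has a strict maximum at $0$. There we take a local maximum point of $f_1^k$ as the center.

By Green's formula,
\begin{equation}\label{out}
f_i^k=\theta_i^kF_i\,(1+o(1))\quad\text{locally uniformly in }M\setminus S.
\end{equation}
For fixed $r\le r_0$, Green's formula also gives, around $p_t$,
\begin{equation}\label{omega}
\nabla\omega_i^r=\nabla R_{it}^k+O(\theta^k)\ \text{ in }B_r,\qquad R_{it}^k\to R_{it}\ \text{ in }C^2(\overline B_{r_0}).
\end{equation}
Here the error is the gradient of the potential of $1_{B_{2r_0}\setminus B_r}Af^k$. Comparing \eqref{tail} with \eqref{out} on $|x|=r_0$, we obtain
\begin{gather}
f_i^k=\theta_i^k|x|^{-2-\mu_t\nu_{it}^k}e^{R_{it}(x)}\big(1+o(1)+O((\ep_t/|x|)^\delta)\big),\qquad\ep_t\le|x|\le r_0,\label{neck}\\
\log\theta_i^k+R_{it}(0)=2\log\mu_t+D_i-\nu_{it}^k\lambda_t+o(1).\label{match}
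\end{gather}
Put $\lambda=\lambda_1$. Then $\theta_i^k=e^{-(\m_i-2+o(1))\lambda}$, so $\theta_i^k=o(\theta^k)$ for $i\notin I_1$. By \eqref{two} and \eqref{match}, the second moments $\Theta_t=\sum_i\int_{B_{r_0}(p_t)}|x|^2f_i^k$ satisfy
\begin{equation}\label{mom}
c\,(\theta^k+\ep_t^2)\le\Theta_t\le C\lambda(\theta^k+\ep_t^2).
\end{equation}
In particular $\Theta:=\sum_t\Theta_t$ is exponentially small in $\lambda$.

The only fine estimate we need is the following, which is proved in Section 7.

\begin{prop}\label{odd}
Around $p_t$, let $\psi_i(x)=\frac12\log\big(f_i^k(x)/f_i^k(-x)\big)$. Then
\[
\Big|\psi_i(x)-\frac{\omega_i(x)-\omega_i(-x)}2\Big|\le C\ep_t\Big(1+\frac{|x|}{\ep_t}\Big)^{1-\delta},\qquad |x|\le r_0 .
\]
\end{prop}

The odd part of $f_i^k$ is its even part times $\tanh\psi_i$. Therefore
\begin{align}
E_{it}(r)&:=\int_{B_r}(x\cdot\nabla R_{it}^k)f_i^k\notag\\
&=\int_{B_r}\Big[(x\cdot\nabla R_{it}^k(0))\tanh\psi_i+x\cdot\big(\nabla R_{it}^k(x)-\nabla R_{it}^k(0)\big)\Big]f_i^k.\label{E}
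\end{align}
Since $|\psi_i|\le C(\ep_t+|x|)$, we have, with $C$ independent of $r\ge\ep_t$,
\begin{equation}\label{Ebd}
|E_{it}(r)|\le C\int_{B_r}|x|^2f_i^k .
\end{equation}

Let $\bar\sigma^k=n_L^{-1}\sum_t\mu_t\sigma_t^k$. Since $\Lambda$ is quadratic,
\[
\pi n_L\Lambda(\bar\sigma^k)=\pi\sum_t\mu_t\Lambda(\sigma_t^k)-V_k,\qquad
V_k:=-\pi\sum_t\mu_t(\sigma_t^k-\bar\sigma^k)^TA(\sigma_t^k-\bar\sigma^k).
\]
Replacing $r_0$ by a fixed $r$ changes $\sigma_t^k$ by $O(\theta^k)$, and hence changes $V_k$ and $d_k^2$ by $o(\theta^k)$. Also $\rho^k=2\pi n_L\bar\sigma^k+\int_{M_{r_0}}f^k$ and $\nabla\Lambda=-2\nu$. So \eqref{poh} and \eqref{omega} give, for each fixed $r\le r_0$,
\begin{align}
\pi n_L\Lambda_L(\rho^k)={}&-V_k+\sum_{i,t}\frac1{\mu_t}\Big(r\int_{\partial B_r(p_t)}f_i^k-E_{it}(r)\Big)\notag\\
&-\sum_i(\m_i-2)\int_{M_r}f_i^k+o(\theta^k).\label{sum}
\end{align}

By \eqref{poh} and \eqref{Ebd}, $\Lambda(\sigma_t^k)=O(\Theta)$. Taking differences, we get $\nu(\sigma)\cdot(\sigma_t^k-\bar\sigma^k)=O(\Theta)+o(d_k)$. By Lemma \ref{alg}, $A$ is negative definite on the hyperplane $\{x:\nu(\sigma)\cdot x=0\}$. Hence
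\begin{equation}\label{var}
c\,d_k^2-C\Theta^2\le V_k\le Cd_k^2 .
\end{equation}

\pf{Theorem \ref{loc}}
At a regular point, integrate $\sum_i\nabla f_i^k$ over $B_{r_0}$ and use \eqref{rep}. The double integral vanishes by symmetry, and in the limit we get $\sum_i\sigma_i\nabla R_{it}(0)=0$. So $S$ is critical.

If $\Lambda_L(\rho^k)\ge0$, then \eqref{sum}, \eqref{Ebd} and \eqref{var} give $d_k^2\le C\Theta$. In particular
\begin{equation}\label{small}
\lambda d_k\to0 .
\end{equation}
Subtract the case $t=1$ from \eqref{match}. By \eqref{small}, $\lambda_1-\lambda_t$ converges to some $b_t$, and \eqref{bal} holds. $\Box$

\section{The leading terms}

Suppose $\beta_t<1$, and let $j$ minimize $\nu_{jt}^k$. Then $\mu_t\nu_{jt}^k\le2-\delta$ after decreasing $\delta$. By \eqref{two} and \eqref{match}, $f_i^k\le Cf_j^k\le C\theta^k|x|^{-4+\delta}$ for all $i$. So
\begin{equation}\label{sub}
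\int_{B_r(p_t)}|x|^2f_i^k\le C\theta^kr^\delta\qquad\text{if }\beta_t<1 .
\end{equation}

\pf{Theorem \ref{lead}}
By \eqref{sub}, $\Theta\le C\theta^k$. So \eqref{var} gives $V_k=c_kd_k^2+o(\theta^k)$ with $c_k$ as claimed. For $i\in I_1$,
\[
\frac r{\mu_t}\int_{\partial B_r}|x|^{-2-2\beta_t}e^{R_{it}}=(\m-2)\frac\pi{\beta_t}e^{R_{it}(0)}r^{-2\beta_t}+O(r^{2-2\beta_t}).
\]
Insert this, \eqref{out}, \eqref{Ebd} and \eqref{sub} into \eqref{sum}. Divide by $\theta^k$, let $k\to\infty$, and then let $r\to0$. $\Box$

\pf{Theorem \ref{sign}}
For $\beta_S<1$ the claim follows from Theorem \ref{lead}. Otherwise let $T=\{t:\beta_t=\beta_S\}$, and let $\mu_*$ be the common value of $\mu_t$ on $T$. By the proof of Theorem \ref{loc}, the radii $\ep_t$, $t\in T$, are comparable to one number $\ep$. By \eqref{sum} with $r=r_0$ and \eqref{var},
\begin{equation}\label{ineq}
\sum_{i,t}\mu_t^{-1}E_{it}(r_0)\le O(\theta^k)+o(\Theta).
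\end{equation}

\emph{Case $\beta_S=1$.} Fix $t_0\in T$. For $i\in I_1$ put $\alpha_i=\mu_*\nu_{it_0}^k$, which tends to $2$, and
\[
J_i=\theta_i^k\int_\ep^1s^{1-\alpha_i}ds,\qquad J=\sum_{i\in I_1}J_i .
\]
As a function of $\log s$, the integrand $s^{2-\alpha_i}$ varies slowly on an interval whose length tends to infinity. So for fixed $R$ and $r$, the intervals $[\ep,R\ep]$ and $[r,1]$ contribute $o(J_i)$. In particular $\theta^k+\ep^2=o(J)$.

The second moments with $t\notin T$ are $O(\theta^k)$ by \eqref{sub}. Those with $t\in T$ and $i\notin I_1$ are $O(\ep^2)$ by \eqref{two}. Let $t\in T$ and $i\in I_1$. On $R\ep\le|x|\le r$, \eqref{neck}, \eqref{small} and Proposition \ref{odd} give
\[
f_i^k=\theta_i^ke^{R_{it}(0)}|x|^{-2-\alpha_i}(1+o(1)),\qquad \psi_i=x\cdot\nabla R_{it}(0)+o(|x|).
\]
Here the errors vanish as $k\to\infty$ and then $R\to\infty$, $r\to0$. Taking angular averages in \eqref{E},
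\[
E_{it}(r_0)=\pi J_ie^{R_{it}(0)}\big(|\nabla R_{it}|^2+\Delta R_{it}\big)(0)+o(J).
\]
Since $\Theta\le CJ$, \eqref{ineq} becomes $\sum_{i\in I_1}J_i\cA_i(S)\le o(J)$. So some $\cA_i(S)\le0$.

\emph{Case $\beta_S>1$.} Now $\theta^k=\ep^{2\beta_S+o(1)}$, and $\ep_t=\ep^{\mu_*/\mu_t+o(1)}$. By \eqref{mom}, $\theta^k$ and the $\Theta_t$ with $t\notin T$ are $o(\ep^2)$.

Let $t\in T$ and $\ell_i=\nabla R_{it}(0)$. By \eqref{two}, $|y|^2\tilde f^k$ has an integrable majorant independent of $k$, so $\Theta=O(\ep^2)$. By Proposition \ref{odd} and elliptic estimates, $\psi(\ep_ty)/\ep_t$ converges locally uniformly to a solution $\phi$ of
\begin{equation}\label{lin}
\Delta\phi+A(\cU\phi)=0\quad\text{in }\R^2
\end{equation}
with $\phi_i=\ell_i\cdot y+O(|y|^{1-\delta})$ at infinity. Dominated convergence in \eqref{E} gives
\[
\ep_t^{-2}\sum_iE_{it}(r_0)\to\sum_i\int(\ell_i\cdot y)\,\cU_i\phi_i+\frac12\sum_i\Delta R_{it}(0)\int|y|^2\cU_i .
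\]
The first sum is nonnegative by Lemma \ref{kernel}(2), applied to the coefficients of $\cos\vartheta$ and $\sin\vartheta$. If all $\kappa_i(p_t)$ with $t\in T$ were positive, this would contradict \eqref{ineq}. $\Box$

\section{Construction of bubbling solutions}

\pf{Theorem \ref{con}}
Let $i_0\in I_1$ satisfy $\cA_{i_0}(S)\le0$.

\emph{Step 1. Reduction to the case $I_1=\{i_0\}$, $\m<4$, $\cA_{i_0}(S)<0$.} By a diagonal argument, it suffices to approximate $(\rho,H)$ in $\Gamma_L\times C^\infty$ by data of this kind for which $S$ is still balanced and critical.

First we make $\cA_{i_0}(S)$ negative. If $\beta_S<1$, decrease $H_{i_0}$ slightly away from $S$. If $\beta_S=1$, multiply it by a factor equal to $e^{-\eta|x|^2}$ near each $p_t$.

Next move $\rho$ along $\Gamma_L$ so that $\nu=(\m_i-2)_i$ has initial velocity $-e_{i_0}+a\one$, where $a=\langle\nu,e_{i_0}\rangle/\langle\nu,\one\rangle$. This velocity is tangent to $\{\langle\nu,\nu\rangle=4B\}$. For the new parameter $\rho'$ we have $I_1=\{i_0\}$, and hence $\m'<4$. Adding small affine functions to $\log H_i$ near each $p_t$ keeps $S$ balanced and critical.

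If $\beta_S<1$, the new value $\cA'_{i_0}$ tends to $\cA_{i_0}$ as $\rho'\to\rho$. If $\beta_S=1$, the mean of $e^{R_{it}}$ on $\{|x|=s\}$ is $e^{R_{it}(0)}+\frac{s^2}4\Delta e^{R_{it}}(0)+O(s^4)$, which gives
\[
\cA'_{i_0}=\frac{\pi}{4(1-\beta_S')}\big(\cA_{i_0}+o(1)\big).
\]
In both cases $\cA'_{i_0}<0$.

\emph{Step 2. A solution near $p_t$.} With $a_i,b_t$ as in \eqref{bal} and $\ep$ small, put
\[
\ep_t=(\ep e^{b_t})^{1/\mu_t},\qquad \theta_i=e^{D_i-a_i}\ep^{\m_i-2}.
\]
Let $\cU$ be the bubble \eqref{model} with $\mu=\mu_t$. Let $\zeta$ be a cutoff equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. For $|\xi|\le1$ define
\[
W_i(y)=\zeta(\ep_ty)\exp\big(R_{it}(\ep_ty)-R_{it}(0)+\ep_t\xi\cdot y\big).
\]
We look for a density $\tilde f=W\cU e^v$ with
\begin{equation}\label{fix}
v=\mathcal TA(W\cU e^v-\cU)+(\eta\cdot Z)\one,\qquad \mathcal TD:=\cN[D]-\cN[D](0).
\end{equation}
Here $Z(y)=\zeta_0(|y|)y$ for a cutoff $\zeta_0\ge0$, and $\eta\in\R^2$. At a source we set $\xi=\eta=0$.

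Fix a small $\delta>0$. Let $X$ be the space of continuous $v$, and $Y$ the space of measurable $D$, with the norms
\[
\|v\|_X=\sup\frac{|v|}{\log(2+|y|)},\qquad \|D\|_Y=\sup|y|^{-2\gamma}(1+|y|)^{2\mu+\delta}|D| .
\]
Then $\mathcal T:Y\to X$ is bounded. The operator $\mathcal Kv=\mathcal TA(\cU v)$ is compact on $X$. Indeed, it is the norm limit of the operators obtained by truncating $\cU$, and $\mathcal TD=-\frac1{2\pi}(\int D)\log|y|+O(1)$ at infinity for compactly supported $D$.

If $v=\mathcal Kv$, then $v$ solves \eqref{lin} and $v(0)=0$. Its radial part vanishes by uniqueness for the initial value problem. By Lemma \ref{kernel}(1), $1-\mathcal K$ is therefore invertible at a source, and at a regular point its kernel is spanned by $\partial_1U$ and $\partial_2U$. In the latter case the functionals $v\mapsto\sum_i\int v_i\partial_j\cU_i$ vanish on its range, because $\cN[A\partial_j\cU]=\partial_jU$ and $\int\partial_j\cU=0$. On the other hand,
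\[
-\sum_i\int Z_l\,\partial_j\cU_i=\sum_i\int\cU_i\,\partial_jZ_l=b\,\delta_{jl},\qquad b>0,
\]
since $\cU_i$ is radially decreasing. So $(v,\eta)\mapsto v-\mathcal Kv-(\eta\cdot Z)\one$ is an isomorphism onto $X$, if $v$ is restricted to a complement of the kernel.

We have $|W-1|\le C\min(1,\ep_t|y|)$. Hence on the ball $\|v\|_X\le\delta/2$, the map $v\mapsto(W-1)\cU e^v\in Y$ and its derivative are $O(\ep_t^{e_t})$, where $e_t=\min(1,2\beta_t-2\delta)$. The remaining term $\cU(e^v-1-v)$ is quadratic. The contraction principle gives a solution of \eqref{fix}, continuous in $\xi$, with
\begin{equation}\label{size}
\|v\|_X+|\eta|\le C\ep_t^{e_t},\qquad \ep_t^{2e_t}=o(\ep^{\m-2}).
\end{equation}
The second relation holds for small $\delta$, because $\mu_t\le1$ and $\m<4$.

At a regular point we now choose $\xi$. Integrate $\sum_i\nabla\tilde f_i$ over $\R^2$. The double integral vanishes by symmetry, and $\sum_i\rho_i\nabla R_{it}(0)=0$. Therefore, uniformly in $\xi$,
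\[
(b\,{\rm Id}+o(1))\,\eta=-\ep_t\Big(\xi\sum_i\frac{\rho_i}{n_L}+o(1)\Big).
\]
By Brouwer's theorem, $\eta=0$ for some $\xi=o(1)$.

In both cases $f^{p_t}(x)=\ep_t^{-2}\tilde f(x/\ep_t)$ solves
\begin{equation}\label{local}
\Delta\log f_i=e^\varphi\kappa_i-(Af)_i+4\pi\gamma\delta_0\quad\text{in }B_{r_0}.
\end{equation}
By \eqref{bal}, \eqref{model} and \eqref{size}, $\log(f_i^{p_t}/\theta_iF_i)\to0$ locally uniformly in $B_{r_0}\setminus\{0\}$. The Laplacian of this function is $-(Af^{p_t})_i$, so the convergence holds in $C^\infty_{loc}$.

At a source $q\notin S$, a solution $f^q$ of \eqref{local} with the same property is $f_i^q=\theta_iF_ie^{v_i}$. Here $v=\cN[1_{B_{r_0}}Af^q]$ is found by contraction in $C^0$, since $\theta_i\to0$.

\emph{Step 3. Gluing.} Let $p$ run over $S$ and the sources, and let $\zeta_p$ be a cutoff supported in $B_{r_0}(p)$ and equal to $1$ near $p$. Define
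\[
f_i=\theta_iF_i\exp\Big(\sum_p\zeta_p\log\frac{f_i^p}{\theta_iF_i}\Big),\qquad
\rho^\ep=\int_Mf,\qquad u^\ep=\int_MG(\cdot,y)Af(y)\,dV_g(y).
\]
By Step 2,
\[
\Delta_g\log f_i=2K+\kappa_i-(Af)_i+4\pi\sum_l\gamma_l\delta_{q_l}+E_i,
\]
where $E_i$ is smooth and tends to $0$ in $C^\infty(M)$. Let $H_i^\ep$ be a constant multiple of $f_i\exp(-u_i^\ep+4\pi\sum_l\gamma_lG(\cdot,q_l))$. Then $u^\ep$ solves \eqref{sys} with data $(\rho^\ep,H^\ep)$. Moreover $\rho^\ep\to\rho$ and
\[
\Delta_g\log(H_i^\ep/H_i)=E_i+(A(\rho-\rho^\ep))_i .
\]
So $H^\ep\to H$ in $C^\infty$ for a suitable choice of the constants.

These solutions blow up at $S$. By \eqref{out} we have $\theta^k\asymp\ep^{\m-2}$, and by \eqref{size} we have $d_k^2=o(\theta^k)$. Theorem \ref{lead} now gives $\Lambda_L(\rho^\ep)>0$. $\Box$

\section{Local estimates for a radial bubble}

For $\gamma\le0$, the kernel of \eqref{lin} is described in \cite{LZ3,LZ4}. We give one argument that works for all $\gamma>-1$ under $(H)$ and also yields the sign needed in Section 5. The function $\chi$ below is an analogue of the gauge-invariant variable of Mukhanov and Sasaki in cosmological perturbation theory; see \cite{MFB}.

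\begin{lem}\label{kernel}
Let $\cU$ be given by \eqref{model}, let $l\ge1$, and let $\phi(r)\cos l\vartheta$ be a continuous solution of \eqref{lin}.
\begin{enumerate}
\item If $\phi=O(r^{1-\delta})$ at infinity, then $\phi=0$ unless $l=\mu$. If $l=\mu=1$, then $\phi$ is a multiple of $U'$.
\item If $l=1$, $\mu(\m-2)>2$ and $\phi=\ell r+O(r^{1-\delta})$ with $\ell\in\R^n$, then $\sum_i\ell_i\int_0^\infty r^2\cU_i\phi_i\,dr\ge0$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{kernel}}
Use the variable $t=\mu\log r$, and put
\[
s=l/\mu,\qquad w=r^2\cU/\mu^2,\qquad \Omega(t)=A\int_{-\infty}^tw,\qquad \Sigma=\langle\one,\Omega\rangle>0 .
\]
Then
\[
w'=w(2\cdot\one-\Omega),\qquad \langle\Omega,\Omega\rangle=4\Sigma-2\Sigma',\qquad \phi''-s^2\phi+A(w\phi)=0 .
\]
Since $w$ decays exponentially at both ends, $\phi$ and $\phi'$ are $O(e^{st})$ at $-\infty$. In case (1) they are $O(e^{-st})$ at $+\infty$. Differentiating twice shows that
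\[
N:=2\langle\one,\phi'\rangle+\langle\Omega-2\cdot\one,\phi\rangle\quad\text{satisfies}\quad N''=s^2N .
\]
So $N$ is a multiple of $e^{st}$, and $N=0$ in case (1).

Suppose $N=0$. Write $\phi=\chi+a\Omega$ with $\langle\one,\chi\rangle=0$ and $a$ a scalar function, and put $P=\langle\Omega,\chi\rangle/\Sigma$. The condition $N=0$ reads
\begin{equation}\label{constraint}
P=-2(a'+a),
\end{equation}
and the equation for $\phi$ becomes
\begin{equation}\label{chi}
\chi''-s^2\chi+A\big(w(\chi-P\one)\big)+(a''-s^2a)\Omega=0 .
\end{equation}
Pair \eqref{chi} with $\chi-P\one$, which is orthogonal to $\Omega$. For $J=-\langle\chi,\chi'-s\chi\rangle$ this gives
\begin{equation}\label{mono}
J'=-\langle\chi'-s\chi,\chi'-s\chi\rangle+\sum_iw_i(\chi_i-P)^2\ge0,
\end{equation}
because the form is negative definite on the orthogonal complement of $\one$. The vector $\Omega/\Sigma$ and its derivative are bounded, so $J(-\infty)=0$.

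(1) Here $J(+\infty)=0$ as well, so $\chi'=s\chi$, and $\chi=0$ since it is bounded. By \eqref{constraint} and \eqref{chi}, $a=ce^{-t}$ with $c(1-s^2)=0$. If $l=\mu=1$, then $e^{-t}\Omega=-dU/dr$.

(2) Let $\nu=(\m_i-2)_i$. By assumption $\nu_i>2s$, and in particular $s<1$. Thus $\Omega=\Omega_\infty+o(e^{-2st})$ at $+\infty$, with $\Omega_\infty=\nu+2\cdot\one$. Variation of constants gives
\[
\phi=\ell e^{st}+de^{-st}+o(e^{-st}),\qquad 2s\,d=A\int_\R e^{st}w\phi\,dt .
\]
Both expansions can be differentiated. We must show that $\langle\ell,d\rangle\ge0$. We have
\[
N=\langle\nu+2s\one,\ell\rangle e^{st}+\langle\nu-2s\one,d\rangle e^{-st}+o(e^{-st}),
\]
so $\langle\nu-2s\one,d\rangle=0$. The function $e^{st}(\Omega-(2+2s)\one)$ solves the same equation as $\phi$. It has $\ell=\nu-2s\one$, $d=0$ and $N=4B(1-s^2)e^{st}\ne0$. Adding a multiple of it to $\phi$ does not change $\langle\ell,d\rangle$, so we may assume $N=0$.

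Write $\ell=\chi^++a^+\Omega_\infty$ and $d=\chi^-+a^-\Omega_\infty$ with $\langle\one,\chi^\pm\rangle=0$. By \eqref{constraint}, $\langle\Omega_\infty,\chi^\pm\rangle=-2(1\pm s)a^\pm\Sigma(\infty)$. Also $\langle\Omega_\infty,\Omega_\infty\rangle=4\Sigma(\infty)$. Hence, by \eqref{mono},
\[
\langle\ell,d\rangle=\langle\chi^+,\chi^-\rangle=\frac{J(+\infty)}{2s}\ge0 .\qquad\Box
\]

\pf{Proposition \ref{odd}}
We work in the variable $y=x/\ep$ on $|y|\le r_0/\ep$, where $\ep=\ep_t$. Let $z=\psi-\frac12(\omega(x)-\omega(-x))$. By \eqref{rep},
\[
z=\cN[AD],\qquad D(y)=\tfrac12\big(\tilde f^k(y)+\tilde f^k(-y)\big)\tanh\psi ,
\]
where $D$ is extended by zero. Put $N_k=\sup|z|/(1+|y|)$. Then $|\psi|\le C(N_k+\ep)(1+|y|)$, so by \eqref{decay}
\[
|D|\le C(N_k+\ep)|y|^{2\gamma}(1+|y|)^{1-2\mu-\delta}.
\]
Since $D$ is odd, the kernel of $\cN$ can be replaced by $\frac1{4\pi}\log(|y+y'|/|y-y'|)$. This kernel is bounded for $|y'|\le|y|/2$, is $O(|y|/|y'|)$ for $|y'|\ge2|y|$, and has only logarithmic singularities in between. It follows that
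\begin{equation}\label{gain}
|z|\le C(N_k+\ep)(1+|y|)^{1-\delta}.
\end{equation}

It remains to show that $N_k\le C\ep$. Suppose instead that $N_k/\ep\to\infty$. By \eqref{gain}, the supremum defining $N_k$ is attained at bounded points. Since $\cU$ is radial, $\psi\to0$ locally uniformly. So $z/N_k$ converges locally uniformly to a nonzero odd solution $\phi$ of \eqref{lin} with $\phi=O(|y|^{1-\delta})$.

At a source, $\mu$ is not an integer, and this contradicts Lemma \ref{kernel}(1). At a regular point, the lemma gives $\phi=\xi\cdot\nabla U$ with $\xi\ne0$, and the convergence is in $C^1_{loc}$. The center is a critical point of $f_1^k$, so $\nabla z_1(0)=O(\ep)$ and $\nabla\phi_1(0)=0$. But $\nabla\phi_1(0)=U_1''(0)\,\xi$ and $U_1''(0)<0$, a contradiction. $\Box$

\end{document}
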